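\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ben}{\mathbb N}
\newcommand{\bez}{\mathbb Z}
\newcommand{\pf}{{\mathcal P}_f}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the translation theorem\\ for Milliken-Taylor systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hindman, Leader and Strauss showed that every central set contains the finite
sums of some sequence, together with a translate of each Milliken-Taylor system
with last coefficient $1$, generated by a tail of the same sequence.

We give a short proof of this theorem. The translations come from the
pigeonhole principle, and the sequence is chosen by a single rule, with no
induction hypotheses to maintain. The proof shows in addition that the
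translations can be taken to be bounded. It also determines exactly when one
Milliken-Taylor system is compatible with a translate of another.

\bigskip\noindent\textbf{Keywords:} Milliken-Taylor systems; Ramsey Theory;
central sets
\end{abstract}

\section{Introduction}

Hindman's Theorem \cite{H} states that every finite colouring of
$\ben=\{1,2,\ldots\}$ has a colour class containing all the finite sums of some
infinite sequence. Milliken \cite{M} and Taylor \cite{T} extended it to sums
that are cut into consecutive blocks, each block having its own coefficient.
To describe these, let $\omega=\ben\cup\{0\}$, let $\pf(\omega)$ be the set of
nonempty finite subsets of $\omega$, and write $F<G$ for $\max F<\min G$.

\begin{definition}
Given $\vec a=\langle a_0,\ldots,a_k\rangle$ in $\bez$, a sequence
$\vec x=\langle x_n\rangle_{n=0}^\infty$ in $\ben$, and $i\in\omega$, the
{\it Milliken-Taylor system\/} $MT(\vec a,\langle x_n\rangle_{n=i}^\infty)$ is
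the set of all numbers
$$\sum_{j=0}^k a_j\sum_{n\in F_j}x_n\,,$$
where $F_0,\ldots,F_k\in\pf(\omega)$, $F_0<\ldots<F_k$ and $\min F_0\geq i$.
The set of finite sums is $FS(\vec x)=MT(\langle 1\rangle,\vec x)$. We call
$\vec a$ {\it compressed\/} if its terms are nonzero and adjacent terms are
distinct.
\end{definition}

If $a_k>0$, then every finite colouring of $\ben$ admits a monochromatic
$MT(\vec a,\vec x)$. (Negative coefficients are treated in \cite{HLSa}.) Two
different systems, however, can usually be kept apart.

\begin{theorem}\label{sep}
Let $\vec a$ and $\vec a\,'$ be compressed sequences with positive last terms,
neither a rational multiple of the other. There is a finite colouring of $\ben$
for which no set $MT(\vec a,\vec x)\cup MT(\vec a\,',\vec y)$, with $\vec x$
and $\vec y$ in $\ben$, is monochromatic.
\end{theorem}

\begin{proof}
See \cite{DHLL} for positive coefficients and \cite[Theorem 3.1]{HLSb} in
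general. (We shall not use this result.)
\end{proof}

Hindman, Leader and Strauss \cite[Theorem 6.3]{HLS} discovered that this
obstruction disappears once translations are allowed. Their theorem is the
subject of this paper. Its terminology is recalled in Section 2.

\begin{theorem}\label{main}
For each $i<\omega$, let $\vec a_i=\langle a_{i,0},\ldots,a_{i,k(i)}\rangle$
be a sequence in $\bez$ with $a_{i,k(i)}=1$. Let $p$ be a minimal idempotent
in $\beta\ben$ and let $A\in p$. Then there are sequences
$\langle b_i\rangle_{i=0}^\infty$ and $\langle x_n\rangle_{n=0}^\infty$ in
$\ben$ such that
$$FS(\langle x_n\rangle_{n=0}^\infty)\subseteq A\quad\hbox{and}\quad
b_i+MT(\vec a_i,\langle x_n\rangle_{n=i}^\infty)\subseteq A
\ \hbox{ for all }i<\omega\,.$$
Moreover, the $b_i$ can be bounded by a number depending only on $p$ and $A$.
\end{theorem}

The last sentence is not part of the statement in \cite{HLS}. The sequences
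$\vec a_i$ are assumed there to be compressed, which we shall not need.

The proof in \cite{HLS}, the only one known to us, has two parts. Each $b_i$
is found by forming a linear combination of copies of $p$ in $\beta\bez$ and
taking an inverse in the group $p+\beta\ben+p$. Then the $x_n$, along with an
auxiliary sequence of members of $p$, are constructed subject to five
induction hypotheses, which keep track of all partially completed block sums.

We replace both parts. To each $\vec a_i$ we attach a finite chain of subsets
of $\bez$ ending in $A$. Gaps cannot grow as one passes backwards along the
chain, so its first set contains a small positive integer, and this is $b_i$.
Each $x_n$ is then required to satisfy one condition for all relevant integers
in a bounded range, whether or not they are block sums. Neither $\beta\bez$
nor the group structure is needed, and we assume neither Hindman's Theorem nor
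the Milliken-Taylor Theorem.

The ingredients have a history. The use of an idempotent goes back to the
Galvin-Glazer proof of Hindman's Theorem (see \cite{HS}). Our operator
$\partial_1$ is the ultrafilter shift used by Beiglb\"ock \cite{B}, called a
derived set in \cite{BD}. It is also the $p$-limit of the powers of the shift
on $\{0,1\}^{\bez}$, so the argument is close in spirit to the dynamical proof
of Hindman's Theorem in \cite[Chapter 8]{F}. For a single untranslated system,
Theorem \ref{walk} below is a known fact in different notation; see
\cite[Theorem 17.31]{HS}, on which the construction in \cite{HLS} is modelled,
and Di Nasso's nonstandard proof \cite[Lemma 3.7]{DN}. In particular, the two
alternatives of continuing a block and closing it are explicit in \cite{DN}.
Choosing each term to imitate an ultrafilter is also the idea behind the
coheir sequences in \cite{CZ}. What we add is the pigeonhole argument for the
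translations, and an arrangement of the construction that removes its
bookkeeping.

Section 2 collects the facts about ultrafilters that we use, and Section 3
contains the proof of Theorem \ref{main}. In Section 4, which is not needed
for that proof, we give two further applications of the method.

\section{Background}

A general reference for this section is \cite[Chapter 4]{HS}. We write
$\beta\ben$ for the set of ultrafilters on $\ben$. Given $p\in\beta\ben$, we
say that a statement holds for {\it almost all\/} $x$ if the set of $x\in\ben$
satisfying it belongs to $p$. If each of finitely many statements holds for
almost all $x$, then so does their conjunction. If their disjunction holds for
almost all $x$, then so does one of them; this is the form of the pigeonhole
principle that we need.

For $C\subseteq\ben$ put $-x+C=\{y\in\ben:x+y\in C\}$. An associative addition
on $\beta\ben$ is defined by
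$$C\in p+q\iff\{x\in\ben:-x+C\in q\}\in p\,.$$
An {\it idempotent\/} is an ultrafilter $p$ with $p+p=p$. It cannot be
principal, so it contains every cofinite set. It is {\it minimal\/} if it lies
in the smallest ideal of $\beta\ben$, or equivalently if $\beta\ben+p$ is a
minimal left ideal. Minimal idempotents exist, and their members are called
{\it central\/} sets.

An {\it interval of length $g$} is a set of $g$ consecutive integers.
Minimality enters only through the following standard fact, which is part of
\cite[Theorem 4.39]{HS}. We include the proof for completeness.

\begin{theorem}\label{synd}
Let $p$ be a minimal idempotent and let $A\in p$. There is some $g\in\ben$
such that $D=\{m\in\ben:-m+A\in p\}$ meets every interval of length $g$ in
$\ben$.
\end{theorem}

\begin{proof}
Otherwise the decreasing sets $E_g=\{m\in\ben:m+1,\ldots,m+g\notin D\}$ are
all nonempty, so they all belong to some $q\in\beta\ben$. By minimality,
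$\beta\ben+q+p=\beta\ben+p$, so $p=s+q+p$ for some $s\in\beta\ben$. Since
$A\in p$, there is then some $b\in\ben$ with $-b+A\in q+p$. This says that
$\{m\in\ben:b+m\in D\}\in q$. But that set is disjoint from $E_b$.
\end{proof}

\section{Translates of Milliken-Taylor systems}

Throughout this section $p$ is an idempotent in $\beta\ben$.

\begin{definition}
For $B\subseteq\bez$ and $c\in\bez$, let
$$\partial_cB=\{m\in\bez:m+cx\in B\hbox{ for almost all }x\}\,.$$
For $\vec a=\langle a_0,\ldots,a_k\rangle$, let
$\partial_{\vec a}B=\partial_{a_0}\partial_{a_1}\cdots\partial_{a_k}B$.
\end{definition}

\begin{lemma}\label{basic}
Let $B\subseteq\bez$ and $c\in\bez$.
\begin{itemize}
\item[(a)] $\partial_c\partial_cB=\partial_cB$.
\item[(b)] If $I\subseteq\bez$ is finite and $B$ meets $I+cx$ for almost all
$x$, then $\partial_cB$ meets $I$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix $m\in\bez$ and let $C=\{z\in\ben:m+cz\in B\}$. Then $m\in\partial_cB$
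means that $C\in p$, while $m\in\partial_c\partial_cB$ means that $C\in p+p$.

(b) By the pigeonhole principle, a single $m\in I$ satisfies $m+cx\in B$ for
almost all $x$.
\end{proof}

Part (b) supplies the translations.

\begin{lemma}\label{gaps}
Assume that $p$ is minimal and let $A\in p$. There is some $g\in\ben$ such
that, for every $\vec a$ with last term $1$, the set $\partial_{\vec a}A$
meets every interval of length $g$ in $\bez$.
\end{lemma}

\begin{proof}
By Theorem \ref{synd}, pick $g$ such that $\partial_1A$ meets every interval
of length $g$ in $\ben$. If $I$ is an interval of length $g$ in $\bez$, then
$I+x\subseteq\ben$ for almost all $x$, so by Lemma \ref{basic} the set
$\partial_1\partial_1A=\partial_1A$ meets $I$. By Lemma \ref{basic}(b), the
property of meeting every interval of length $g$ in $\bez$ survives each
further application of an operator $\partial_c$.
\end{proof}

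Part (a) supplies the sequence. The idea is already visible when
$\vec a=\langle 2,1\rangle$. Put $D=\partial_1A$ and $E=\partial_2D$. From a
point of $E$, almost every step $2x$ lands in $E\cap D$. From a point of $D$,
almost every step $x$ lands in $D\cap A$. So if we start in $E$, take some
steps of the first kind and then some of the second, we finish in $A$. All
that has to be arranged is that $x_n$ is a good step from every point that
could have been reached before time $n$.

\begin{theorem}\label{walk}
Let $A\subseteq\bez$. For each $i<\omega$, let
$\vec a_i=\langle a_{i,0},\ldots,a_{i,k(i)}\rangle$ be a sequence in $\bez$
and let $b_i\in\partial_{\vec a_i}A$. Then there is a sequence
$\langle x_n\rangle_{n=0}^\infty$ in $\ben$ such that
$b_i+MT(\vec a_i,\langle x_n\rangle_{n=i}^\infty)\subseteq A$ for all
$i<\omega$.
\end{theorem}

\begin{proof}
Put $A_{i,k(i)+1}=A$ and $A_{i,j}=\partial_{a_{i,j}}A_{i,j+1}$ for
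$j=k(i),\ldots,0$, so that $b_i\in A_{i,0}$. By Lemma \ref{basic}(a) we also
have $A_{i,j}=\partial_{a_{i,j}}A_{i,j}$. Hence, if $j\leq k(i)$ and
$m\in A_{i,j}$, then almost all $x$ satisfy
\begin{equation}
m+a_{i,j}x\in A_{i,j}\cap A_{i,j+1}\,.\tag{$*$}
\end{equation}
Let $\mu_i=\max_j|a_{i,j}|$. Choose $x_0,x_1,\ldots$ in turn, so that $x=x_n$
satisfies $(*)$ whenever
$$i\leq n\,,\quad j\leq k(i)\,,\quad m\in A_{i,j}\quad\hbox{and}\quad
|m-b_i|\leq\mu_i\sum_{t<n}x_t\,.$$
This is possible because there are only finitely many such triples $(i,j,m)$.

Now fix $i$ and $F_0<\ldots<F_{k(i)}$ in $\pf(\omega)$ with $\min F_0\geq i$.
Starting from $b_i$, add the terms $a_{i,j}x_n$ (for $j\leq k(i)$ and
$n\in F_j$) one at a time, in increasing order of $n$. Just before the term
with index $n$ is added, the total $m$ satisfies
$|m-b_i|\leq\mu_i\sum_{t<n}x_t$. So by $(*)$, a total that is in $A_{i,j}$ at
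the start of the block $F_j$ stays in $A_{i,j}$ throughout that block, and is
in $A_{i,j+1}$ at its end. We started in $A_{i,0}$, so we finish in
$A_{i,k(i)+1}=A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{gaps}, pick $b_i\in\partial_{\vec a_i}A\cap\{1,\ldots,g\}$ for
each $i$. Since $A\in p$, we also have $0\in\partial_1A$. Apply Theorem
\ref{walk} to the list of pairs
$$(0,\langle 1\rangle),\ (b_0,\vec a_0),\ (b_1,\vec a_1),\ \ldots$$
and discard the first term of the resulting sequence.
\end{proof}

Given only finitely many systems, we may discard finitely many more terms, so
that all of them are generated by the whole sequence. This is
\cite[Corollary 6.4]{HLS}. For infinitely many systems the tails are
unavoidable. Indeed, let $\alpha$ be irrational and colour $m$ according to
which quarter of $[0,1)$ contains the fractional part of $m\alpha$. Any
translate of $MT(\langle c,1\rangle,\langle x_n\rangle_{n=0}^\infty)$ contains
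two numbers differing by $cx_0$. If it is monochromatic, then $cx_0\alpha$ is
within $\frac14$ of an integer, and this cannot hold for every $c\geq2$.

\section{Two further applications}

A finite rational matrix $B$ is {\it image partition regular\/} if, for every
finite colouring of $\ben$, there is a vector $\vec y$ over $\ben$ such that
the entries of $B\vec y$ lie in one colour class. For such a matrix, every
central set contains the entries of some {\it image\/} $B\vec y$, with
$\vec y$ over $\ben$ \cite[Theorem 15.24]{HS}.

The next result is proved in \cite[Theorem 6.6]{HLS} for the single sequence
$\langle 2,1\rangle$ by a separate induction, and the general case is noted
there without a written proof.

\begin{theorem}
Assume the hypotheses of Theorem \ref{main}, and let
$\langle B_n\rangle_{n=0}^\infty$ be a sequence of finite image partition
regular matrices. There exist a bounded sequence
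$\langle b_i\rangle_{i=0}^\infty$ in $\ben$ and sets $Y_n\subseteq\ben$, each
$Y_n$ the set of entries of an image of $B_n$, such that the conclusion of
Theorem \ref{main} holds for every choice of $x_n\in Y_n$.
\end{theorem}

\begin{proof}
In the proof of Theorem \ref{walk}, replace $\sum_{t<n}x_t$ by
$\sum_{t<n}\max Y_t$. The admissible values of $x_n$ form a member of $p$,
hence a central set, so we may take $Y_n$ to be a set of admissible values
forming an image of any prescribed finite image partition regular matrix.
Every choice of $x_n\in Y_n$ then obeys the original rule. Now argue as for
Theorem \ref{main}, using the matrices $B_0,B_0,B_1,B_2,\ldots$ to allow for
the discarded term.
\end{proof}

Finally, the system that is left untranslated need not be the finite sums
system. Only the last coefficients matter.

\begin{theorem}
Let $\vec a$ and $\vec a\,'$ be finite sequences in $\bez$ whose last terms
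$c$ and $c'$ are positive. The following statements are equivalent.
\begin{itemize}
\item[(a)] For every finite colouring of $\ben$ there exist $b\in\ben$ and a
sequence $\vec x$ in $\ben$ such that
$MT(\vec a,\vec x)\cup\big(b+MT(\vec a\,',\vec x)\big)$ lies in one colour
class.
\item[(b)] $c=c'$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (b), and fix a finite colouring and a minimal idempotent $p$. As $A$
runs over the colour classes, the sets $\partial_cA$ cover $\bez$, by the
pigeonhole principle and because $c>0$. By the same principle, each operator
$\partial_e$ takes a finite cover of $\bez$ to a finite cover of $\bez$. So
some colour class $A$ has $0\in\partial_{\vec a}A$.

In particular $\partial_cA\neq\emptyset$. Pick $m\in\partial_cA$, so that
$C=\{z\in\ben:m+cz\in A\}\in p$. If $t\in\partial_1C$, then
$m+ct\in\partial_cA$. Thus Lemma \ref{gaps}, applied to $C$, gives some $g$
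such that $\partial_cA$ meets every interval of length $cg$ in $\bez$. Since
$c'=c$, Lemma \ref{basic}(b) shows that $\partial_{\vec a\,'}A$ does so too.
Pick $b\in\ben\cap\partial_{\vec a\,'}A$, apply Theorem \ref{walk} to the list
$(0,\vec a),(b,\vec a\,'),(b,\vec a\,'),\ldots$ and discard the first term of
the resulting sequence. This proves (a).

Now suppose that (a) holds and $c\neq c'$. Let
$\rho=\max\{c/c',c'/c\}^{2/3}$, colour $m\in\ben$ by
$\lfloor\log_\rho m\rfloor$ modulo $3$, and take $b$ and $\vec x$ as in (a).
Fix $N$ larger than the lengths of $\vec a$ and $\vec a\,'$, and put
$s_n=x_N+\ldots+x_n$ for $n\geq N$. Taking $\{N,\ldots,n\}$ as the last block,
we find integers $u$ and $v$, independent of $n$, such that $u+cs_n$ and
$v+c's_n$ have the same colour. Since $s_n\to\infty$, the distance between
their logarithms to base $\rho$ tends to $\frac32$. So for large $n$ the
integer parts of these logarithms differ by $1$ or $2$, a contradiction.
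\end{proof}

\end{document}
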